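# Aging after a Quench from the Critical Point: Distinct Exponents for Conserved and Nonconserved Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Ising model quenched from its critical point have suggested that the aging exponent λ is the same for conserved and nonconserved dynamics, and close to the Yeung–Rao–Desai bound. That bound is 1/8 in dimension d = 2 and about 0.52 in d = 3. We show that this picture is incompatible with standard coarsening. For Kawasaki dynamics we prove an inequality that limits the growth of long-wavelength fluctuations by the free energy dissipated. Given the Lifshitz–Slyozov and Porod laws, it implies λ ≥ 2/3 in both dimensions. With the usual two-time scaling form it implies λ ≥ 1. For nonconserved, curvature-driven dynamics in d = 2 we prove λ = 1/8, with matching upper and lower bounds and no scaling assumption. For that dynamics with an uncorrelated start, we prove that the autocorrelation averaged over one domain size has the Fisher–Huse exponent 5/4.

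## I. Introduction

A system cooled suddenly below its critical temperature $T_c$ orders through the growth of domains. For an order parameter $\psi$ of zero mean, the pattern and its memory are described by

$$C(\vec r;t,t_w)=\langle\psi(\vec r,t)\,\psi(\vec 0,t_w)\rangle,\qquad t\ge t_w. \tag{1}$$

The equal-time function $C(r,t)$ typically scales with a domain size $\ell\sim t^n$. Here $n=1/3$ if the order parameter is conserved and $n=1/2$ if it is not [1]. Setting $r=0$ gives the autocorrelation, whose decay defines the aging exponent [2]:

$$C_{\rm ag}(t,t_w)\sim x^{-\lambda},\qquad x=\ell/\ell_w,\qquad \ell_w=\ell(t_w). \tag{2}$$

The standard test case is the nearest-neighbor Ising model,

$$H=-\sum_{\langle ij\rangle}S_iS_j,\qquad S_i=\pm1 . \tag{3}$$

The value of λ can depend on the starting temperature $T_s$. At $T_s=T_c$ the initial correlations fall as $r^{-2\Delta}$, where $\Delta=(d-2+\eta)/2$ is $1/8$ in $d=2$ and about $0.518$ in $d=3$. Yeung, Rao and Desai (YRD) [3] showed that a structure factor behaving as $k^\beta$ at small $k$ implies $\lambda\ge(d+\beta)/2$. With the critical value $\beta=-2+\eta$ this reads

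$$\lambda\ge\Delta. \tag{4}$$

For nonconserved dynamics, Bray, Humayun and Newman [4] predicted equality by a renormalization-group argument. Das, Vadakkayil and Das [5], extending Ref. [6], simulated both dynamics in $d=2$ and $3$. They found values near Δ and inferred that conservation does not affect λ. For $T_s=\infty$ and nonconserved dynamics in $d=2$, Fisher and Huse [2] conjectured $\lambda=5/4$ from a percolation argument. An approximate theory gives 1.29 [7], and numerical work on this case continues [8].

Here we treat the problem analytically. For conserved dynamics we raise the bound (4) to $2/3$ or to $1$, depending on which standard scaling properties are assumed. For curvature-driven dynamics in $d=2$ we prove that (4) is an equality. The two dynamics differ in the *amplitude* of the critical tail, which the exponent β does not record. Curvature-driven motion amplifies the tail, whereas conservation freezes it, so that it drops out of the scaling limit.

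Several ideas are borrowed. Majumdar and Huse [9] discussed how conservation restricts the growth of long-range correlations. Kohn and Otto [10] used dissipation to bound transport in continuum models, and we combine this with the forward–backward martingale method of Lyons and Zheng [11]. Arenzon *et al.* [12] applied the area law for curvature flow to critical initial states to obtain domain-area distributions. Controlling length by strip crossings is due to Lauer [13].

Section II defines the models and collects the tools. Section III contains the results and their proofs, and Section IV summarizes them and lists what remains open.

## II. Model and Methods

The letters $K$ and $c$ denote positive constants, independent of times and system size, which may change from line to line. We write $A\asymp B$ for $cB\le A\le KB$, and $\|u\|=\langle u^2\rangle^{1/2}$.

**Conserved dynamics.** The Kawasaki Ising model (KIM) is defined on a periodic lattice of $N=L^d$ sites, with $d=2$ or $3$ and $0<T_f<T_c$. The spins on a bond $b$ are exchanged, $s\to s^b$, at the Metropolis rate $c_b(s)\le1$. We write $\mu_t$ for the distribution at time $t$ and π for the Gibbs distribution at $T_f$. The initial distribution is the critical one, so $\mu_t$ is invariant under translations and spin reversal.

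The excess free energy per site, in units of $T_f$, is

$$f(t)=\frac1N\sum_s\mu_t(s)\ln\frac{\mu_t(s)}{\pi(s)},\qquad 0\le f\le f_*=\ln2+\frac{2d}{T_f}. \tag{5}$$

For the KIM we set $\ell=t^{1/3}$. The *aging limit* is $L\to\infty$ followed by $t_w\to\infty$ at fixed $x$. Equation (2) means that $C_{\rm ag}$ has a limit $F(x)$, with $F(x)\simeq Ax^{-\lambda}$ at large $x$ and $A\ne0$.

Our basic inequality needs no assumptions. To turn it into bounds on λ we use standard properties of coarsening [1], which have not been proved for the lattice model. They refer to $L\to\infty$.

- **(A1)** *Lifshitz–Slyozov law:* $f(t)\le Kt^{-1/3}$. This says that the excess free energy is that of walls spaced a distance ℓ apart.
- **(A2)** *Porod law:* $C(r,t)\ge m^2(1-Kr/\ell)-o(1)$ as $t\to\infty$, uniformly in $r$. Here $m$ is the spontaneous magnetization.
- **(A3)** *Two-time scaling:* in the aging limit $C(\vec r;t,t_w)\to F(\vec r/\ell,x)$. As $x\to\infty$, $x^\lambda F(\vec y,x)$ converges boundedly to a continuous function $h(\vec y)$ with $h(0)\neq0$.

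**Nonconserved dynamics.** We use the sharp-interface description, in which walls move with normal velocity equal to their curvature κ [1,12]. We call it the curvature-driven Ising model (CIM), and for it we set $\ell=\sqrt{2t}$.

The initial spins are drawn from the Gibbs state on the infinite square lattice. To make the walls unambiguous, we open each corner of the unit cells into a short diagonal edge, in the same direction everywhere. The cells become hexagons of unit area, and the walls become disjoint simple loops. A uniform random shift of the lattice makes the ensemble translation invariant. Almost surely all loops are finite, and each point is surrounded by infinitely many of them.

Each loop evolves by curvature. The following facts are known [13,14].

- The loop becomes smooth at once and stays simple.
- Its enclosed area falls at the rate $2\pi$ until it shrinks to a point.
- Its length $\mathcal L$ obeys $\dot{\mathcal L}=-\int\kappa^2ds$.
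- Disjoint loops stay disjoint.

We define $\psi(y,t)$ as the sign that initially lay just inside the innermost loop now surrounding $y$, with $\psi=0$ on walls. It is odd in the initial spins and has two further properties.

*Locality.* A circle of radius ℓ collapses in time $t$. A loop that initially misses the closed disc $B(y,\ell)$ therefore cannot have passed over $y$. Hence $\psi(y,t)$ is determined by the initial spin at $y$ and the initial loops meeting this disc.

*Monotonicity.* If $S\le S'$ initially, then $\psi\le\psi'$. To see this, displace every loop of $S$ by ε toward its plus side. The two families of loops are then disjoint, so their joint nesting is preserved. The pair of signs at a point equals the initial pair just inside the innermost loop of either family that surrounds it. This pair is never $(+,-)$. By the area law, the area between a loop and its displaced copy never grows, so we may let $\varepsilon\to0$.

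**Equilibrium input in d = 2.** In the Fortuin–Kasteleyn (FK) representation [15], clusters of open bonds carry independent fair signs. Walls cannot cross open bonds, and increasing bond events are positively correlated (the FKG inequality). We use three results at $T_c$.

1. The probability of an open crossing of a rectangle of fixed shape stays bounded away from 0 and 1 [16].
2. An open path crosses a square annulus of radii $r$ and $R\ge2r$ with probability $\asymp(r/R)^{1/8}$, for any boundary conditions [16].
3. A wall crosses that annulus with probability at most $K(r/R)^{1/2}$. This is a weak form of the two-arm exponent $5/8$ [17]. The rule used at corners is immaterial, since it does not affect the scaling limit [18].

**A smoothing inequality.** Let $P_R=\exp(R^2\nabla^2)$, with the lattice Laplacian in the KIM. This operator averages over a distance of order $R$. It is a symmetric contraction for the inner product $\langle uv\rangle$ of jointly translation-invariant fields, and $P_{2R}=P_R^4$.

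Suppose that $|u|,|v|\le1$ and

$$\langle|v(\vec r)-v(\vec 0)|\rangle\le Kr/\ell . \tag{6}$$

Then, with $R_j=2^{-j}\ell$ and any integer $J\geq 0$,

$$|\langle uv\rangle|\le K\Big[2^{-J}+\sum_{j=0}^{J}2^{-j/2}\,\|P_{R_j}u\|\Big]. \tag{7}$$

To prove this, insert between $u$ and $v$ the telescoping identity

$$1=P_{R_0}^2+\sum_{j=1}^JP_{R_j}^2\,(1-P_{R_j}^6)+(1-P_{R_J}^2).$$

For $w=(1-P_R^i)v$ with $i\le6$, Eq. (6) gives $\|w\|^2\le2\langle|w|\rangle\le KR/\ell$. The last term is bounded using $|u|\le1$. In each of the others, move one factor $P_{R_j}$ onto $u$ and apply the Cauchy–Schwarz inequality.

## III. Results

### Conserved dynamics: structure at long wavelengths

Define $W(t)=\int_0^t\sqrt{-\dot f(t')}\,dt'$. We show that for all $t$ and all $1\le R\le L$,

$$\boxed{\ \|P_RS(t)-P_RS(0)\|\le K\left[\frac{W(t)}{R}+\frac{\sqrt t}{R^{1+d/2}}\right].\ } \tag{8}$$

For a bond $b$ and a configuration $s$, the forward and backward probability fluxes are

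$$p=\mu_t(s)c_b(s),\qquad q=\mu_t(s^b)c_b(s^b).$$

The master equation and detailed balance give $-N\dot f=\sum_{b,s}(p-q)_+\ln(p/q)$. Each bond has $N$ equivalent translates, and $1-q/p\le\ln(p/q)$. Hence, for every bond,

$$\sum_sp\,(1-q/p)_+^2\le-\dot f. \tag{9}$$

Let $M=\sum_i\varphi_iS_i$ for fixed weights $\varphi_i$. An exchange on $b=\{i,j\}$ changes $M$ by an amount $\delta_bM$ with $|\delta_bM|\le2|\varphi_i-\varphi_j|$. Put

$$g_1=\sum_b|\varphi_i-\varphi_j|,\qquad g_2^2=\sum_b|\varphi_i-\varphi_j|^2.$$

Give each jump the weight $w=\min(1,q/p)$. Write $M(t)-M(0)=X+Y$, where $X$ sums $w\,\delta_bM$ over the jumps and $Y$ sums $(1-w)\,\delta_bM$.

The integrated drift of $X$ along the trajectory $s=S(t')$ is

$$I=\int_0^tdt'\sum_b\frac{\min(p,q)}{\mu_{t'}(s)}\,\delta_bM(s).$$

Thus $X-I$ is a martingale, with variance $\int dt'\sum_{b,s}p\,w^2(\delta_bM)^2\le4tg_2^2$.

Now read the same trajectory backward. It is a Markov chain that jumps from $s$ to $s^b$ at rate $q/\mu_{t'}(s)$. Such a jump contributes $-\min(1,p/q)\,\delta_bM(s)$ to $X$, so the backward drift is exactly $-I$. Therefore $X+I$ is the final value of a backward martingale, again with variance at most $4tg_2^2$. Adding the two martingales cancels the drift and gives $\|X\|\le2g_2\sqrt t$.

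The martingale part of $Y$ also has norm at most $2g_2\sqrt t$. The drift of $Y$ is $\int dt'\sum_bc_b(1-q/p)_+\delta_bM$. Since $c_b\le1$, Eq. (9) and the triangle inequality bound its norm by $2g_1W(t)$. Altogether,

$$\|M(t)-M(0)\|\le2g_1W(t)+4g_2\sqrt t .$$

The kernel of $P_R$ has $g_1\le K/R$ and $g_2\le KR^{-1-d/2}$, which proves Eq. (8).

By Cauchy–Schwarz, $W(t)\le\sqrt{f_*t}$ and $W(2t)-W(t)\le\sqrt{tf(t)}$. Summing the second bound over dyadic times gives

$$W(t)\le Kt^{1/3}\qquad\text{under (A1)}. \tag{10}$$

Let $\epsilon_R=\lim_{L\to\infty}\|P_RS(0)\|$. It tends to zero as $R\to\infty$, because there is no long-range order at $T_c$ [19]. Critical scaling gives $\epsilon_R\asymp R^{-\Delta}$.

At fixed $t$, the right side of Eq. (8) is $O(1/R)$. This is negligible beside $\epsilon_R$, since $\Delta<1$. So the critical tail keeps its exponent, as observed in Ref. [5], but it also keeps its initial amplitude.

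### Conserved dynamics: the autocorrelation

Apply Eq. (8) at time $t_w$ with $R=a\ell$ and $a$ fixed. In the aging limit $\epsilon_R$ vanishes. So does the last term, which is of order $\ell_w^{(1-d)/2}$. Under (A1) this leaves

$$\limsup\|P_{a\ell}S(t_w)\|\le\frac{K}{ax}. \tag{11}$$

We deduce that, in both dimensions,

$$\boxed{\ \lambda\ge1\ \text{ under (A1) and (A3)},\qquad \lambda\ge\tfrac23\ \text{ under (A1) and (A2)}.\ } \tag{12}$$

For the first bound, consider the smoothed autocorrelation

$$\bar C_a(t,t_w)=\langle S(t_w)\,P_{a\ell}S(t)\rangle . \tag{13}$$

Its modulus is at most $\|P_{a\ell}S(t_w)\|$. By (A3), its aging limit is asymptotic to $x^{-\lambda}$ times a Gaussian average of $h$ of width $a$. This average is nonzero for small $a$, so Eq. (11) forces $\lambda\ge1$.

The second bound makes no assumption about the spatial form of the two-time function. Its proof has three steps.

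*Step 1: the domain field.* Since $f\to0$, the variational principle makes every local limit of $\mu_t$ a translation-invariant Gibbs state. Such states are mixtures of the two pure phases $\pi_\pm$ [20]. By symmetry the limit is $\bar\pi=(\pi_++\pi_-)/2$.

Put $v=m\,{\rm sgn}(P_\zeta S(t))$, with ${\rm sgn}\,0=1$. Then $\|P_\zeta S(t)-v\|\to0$ as $t\to\infty$ followed by $\zeta\to\infty$. Because $v=\pm m$, (A2) gives

$$\langle|v(\vec r)-v(\vec 0)|\rangle=\frac{m^2-\langle v(\vec r)v(\vec 0)\rangle}{m}\le\frac{Kr}{\ell}+o(1).$$

*Step 2: thermal fluctuations carry no memory.* We claim that for fixed $\vec r$, the difference $C(\vec r;t,t_w)-C_{\rm ag}(t,t_w)$, averaged over $t\in[t_1,2t_1]$, vanishes as $t_1\ge t_w\to\infty$. The argument follows the entropy method of Ref. [21].

Condition on $S(t_w)$ and apply the entropy identity to the conditional distribution. After averaging over $S(t_w)$, the left side of Eq. (9) has time integral at most $f_*$ for each bond. By Cauchy–Schwarz, the time average of $\sum_s|p-q|$ is then at most $2\sqrt{f_*/t_1}$.

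Consider any limit of the time-averaged joint law of $\sigma=S_0(t_w)$ and $s=S(t)$. It satisfies detailed balance in $s$ at fixed σ, and its $s$-marginal is $\bar\pi$. Hence $\langle\sigma|s\rangle$ is unchanged by every exchange, and so by every finite permutation of spins. Such a function is almost surely constant in each pure phase [22]. Thus $\langle\sigma s_{\vec r}\rangle$ does not depend on $\vec r$, as claimed.

*Step 3: smoothing.* By Steps 1 and 2, we may replace $S(t)$ in the time-averaged $C_{\rm ag}$ first by $P_\zeta S(t)$ and then by $v$. Apply Eq. (7) with $u=S(t_w)$ and $J$ fixed, so that the $o(1)$ errors vanish in the limit. Using Eq. (11),

$$\left|\int_1^2F(x\theta^{1/3})\,d\theta\right|\le K\left[2^{-J}+\frac{2^{J/2}}{x}\right].$$

The choice $2^J\asymp x^{2/3}$ gives $\lambda\ge2/3$ and completes the proof of Eq. (12).

The value $\lambda=\Delta$ can also be excluded without (A1), provided scaling holds uniformly. Suppose that $|\bar C_a|\ge cx^{-\lambda}$ for all large $t_w$ and $x$, and that $\epsilon_R\le KR^{-\Delta}$. Equation (8) with $W\le\sqrt{f_*t}$ gives

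$$c\,(\ell_w/\ell)^\lambda\le K\big(\ell^{-\Delta}+\ell_w^{3/2}/\ell\big).$$

Taking $\ell^{1-\Delta}=\ell_w^{3/2}\to\infty$ yields

$$\lambda\ge\frac{3\Delta}{1+2\Delta}, \tag{14}$$

which is $0.30$ in $d=2$ and $0.76$ in $d=3$.

### Nonconserved dynamics: structure and autocorrelation

Let $\rho(t)$ be the mean wall length per unit area in the CIM started at $T_c$. For $t\ge t_w\ge50$ and $r\ge\ell$, we prove that

$$\boxed{\ \rho(t)\asymp\frac1\ell,\qquad C(r,t)\asymp\Big(\frac\ell r\Big)^{1/4},\qquad C_{\rm ag}(t,t_w)\asymp\Big(\frac{\ell_w}{\ell}\Big)^{1/8}.\ } \tag{15}$$

Thus $n=1/2$ and $\lambda=1/8$. The amplitude of the critical tail now grows as $\ell^{1/4}$. Below, $Q(y,R)$ is the square of half-width $R$ about $y$.

**Lower bounds on the correlations.** Put $a=\lfloor\ell/10\rfloor$. We say there is an *ℓ-mesh* at $y$ if every $2a\times a$ and $a\times2a$ rectangle of the grid $a\mathbb Z^2$ inside $Q(y,5\ell)$ has an open crossing in its long direction. The number of rectangles is bounded. By input 1 and FKG, a mesh has probability at least $c$.

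In a mesh, every grid square meeting $Q(y,3\ell)$ is surrounded by an open circuit lying in a square of side $3a$. All these circuits belong to one cluster.

Each wall loop meeting $B(y,\ell)$ is trapped inside one of the circuits. Its area is at most $9a^2<2\pi t$, so it has vanished by time $t$. It is also too small to enclose the mesh cluster. Among these loops, those surrounding $y$ are therefore exactly the loops separating $y$ from a mesh site in $B(y,\ell)$. By locality, $\psi(y,t)$ equals the sign of the mesh cluster.

Now require an ℓ-mesh and an $\ell_w$-mesh at $y$, together with an open path from $Q(y,\ell_w)$ to the boundary of $Q(y,3\ell)$. By FKG and input 2, this event has probability at least $c(\ell_w/\ell)^{1/8}$. The path joins the two meshes, so $\psi(y,t)\psi(y,t_w)=1$ on this event.

For any other bond configuration, both factors are odd increasing functions of the independent cluster signs. By the Harris inequality, the conditional mean of their product is nonnegative. Hence $C_{\rm ag}\ge c(\ell_w/\ell)^{1/8}$.

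For two points $y,z$ at distance $r\ge\ell$, use an ℓ-mesh at each point and an $r$-mesh at $y$. Add an open path from each of $Q(y,\ell)$ and $Q(z,\ell)$ out to distance $3r$. The same argument gives $C(r,t)\ge c(\ell/r)^{1/4}$.

**Upper bound on C(r,t).** Let $k_y$ be the least $k\ge1$ such that all initial loops meeting $B(y,\ell)$ lie in $Q(y,2^k\ell)$. By input 3,

$${\rm Prob}(k_y>k)\le K2^{-k/2}. \tag{16}$$

The quantity $\psi(y,t)\mathbf 1[k_y=k]$ is an odd function of the initial spins in $Q(y,2^k\ell+2)$.

We may assume $r=|y-z|\ge100\ell$. The event that $2^{k_y}\ell$ or $2^{k_z}\ell$ exceeds $r/20$ contributes at most $K(\ell/r)^{1/2}$ to $C(r,t)$.

Consider any other pair of values $k_y=j$ and $k_z=k$, with the two corresponding squares. If no FK cluster joins the squares, reversing all clusters that meet the first square reverses the product $\psi(y,t)\psi(z,t)$. Such bond configurations contribute nothing. In all others, open paths cross the two disjoint annuli that extend from the squares to half-width $r/4$.

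Given the spins outside these annuli, the bonds in the two annuli are independent. In each annulus they follow the wired FK measure, conditioned on not joining boundary spins of opposite sign. This condition is a decreasing event, so it can only lower the crossing probability. By input 2, the pair $(j,k)$ contributes at most

$$K\,{\rm Prob}(k_y=j,k_z=k)\;2^{(j+k)/8}(\ell/r)^{1/4}.$$

By Cauchy–Schwarz and Eq. (16), $\langle2^{(k_y+k_z)/8}\rangle\le\langle2^{k_y/4}\rangle\le K$. Summing over $j$ and $k$ gives $|C(r,t)|\le K(\ell/r)^{1/4}$. Integrating against the Gaussian kernel, we obtain, for every $R$,

$$\|P_R\psi(t)\|\le K(\ell/R)^{1/8}. \tag{17}$$

**Wall density.** We first show that the mean number of disjoint initial wall arcs crossing an annulus of radii $r$ and $2r$ is bounded uniformly in $r$. Each such arc crosses one of four $r\times4r$ rectangles in the short direction, which we take to be horizontal. Successive wall crossings are separated by crossings of cells of alternating sign. Reveal these cell crossings from the bottom up.

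Suppose the last one revealed is plus. There can be no further minus crossing if a plus path joins it to the top. By monotonicity in the boundary conditions, this is at least as likely as a plus path from the bottom to height $4r$ in an $r\times8r$ rectangle with a plus bottom side and three minus sides. That probability is at least $c$, because the interface in this rectangle converges to $\mathrm{SLE}_3$ [23], which passes height $5r$ with positive probability. The number of crossings therefore has a geometric tail.

Next, follow an initial loop and cut it whenever it reaches distance $r/5$ from the previous cut. This gives ν complete arcs and one remainder, each of diameter at most $2r/5$. By the crossing bound, the mean number of complete arcs per unit area is at most $K/r^2$ for $r\ge1$.

Fix a direction, and let $Z$ be the coordinate along it. Let $n(Z_0)$ count the crossings of the strip $Z_0<Z<Z_0+r$ by the loop. Distinct crossings meet the midline in distinct pieces, so initially

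$$\int n(Z_0)\,dZ_0\le r\nu.$$

This bound persists in time. Indeed, $Z$ obeys the heat equation $\partial_tZ=\partial_s^2Z$ along the moving curve, so the maximum principle forbids new crossings.

Splitting the evolved loop into pieces on which $Z$ is monotone gives

$$\oint|dZ|\le r\nu+r\times(\text{number of critical points of }Z).$$

Averaged over directions, the left side is $2\mathcal L/\pi$ and the number of critical points is $\pi^{-1}\int|\kappa|ds$. Therefore

$$2\mathcal L\le\pi r\nu+r\sqrt{-\mathcal L\dot{\mathcal L}}\le\pi r\nu+\mathcal L-\tfrac14r^2\dot{\mathcal L}.$$

Integrating from $t$ to $4t$ with $r=\sqrt t$ gives $\mathcal L(4t)\le\pi r\nu+e^{-12}\mathcal L(t)$. Summing over loops per unit area,

$$\rho(4t)\le Kt^{-1/2}+e^{-12}\rho(t),\qquad t\ge1 .$$

Since $\rho(t)\le\rho(0)<\infty$, iteration yields $\rho\le K/\ell$.

A segment of length $r$ meets on average at most $\rho r$ walls. Hence $\psi(t)$ satisfies Eq. (6), and $1-C(r,t)\le2\rho r$. Taking $r$ to be a multiple of ℓ large enough that $C(r,t)\le1/2$ gives $\rho\ge c/\ell$.

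**Upper bound on the autocorrelation.** Use Eq. (7) with $u=\psi(t_w)$ and $v=\psi(t)$, and let $J\to\infty$. By Eq. (17),

$$C_{\rm ag}(t,t_w)\le K\Big(\frac{\ell_w}{\ell}\Big)^{1/8}\sum_{j\ge0}2^{-3j/8}.$$

This completes the proof of Eq. (15).

### Nonconserved dynamics from an uncorrelated start

For $T_s=\infty$ the hexagonal cells form critical site percolation on the triangular lattice. Four arms of alternating sign reach distance $r$ with probability $\alpha_4(r)=r^{-5/4+o(1)}$ [24]. We show that in the CIM

$$\boxed{\ \langle\psi(0)\,P_\ell\psi(t)\rangle=\ell^{-5/4+o(1)}.\ } \tag{18}$$

Let $\psi^\pm$ be the fields at time $t$ when the cell at the origin is initially set to $\pm$. Since the spins are independent, the left side of Eq. (18) is the mean of $P_\ell(\psi^+-\psi^-)/2$ at the origin. By monotonicity, $(\psi^+-\psi^-)/2$ is, away from walls, the indicator of a region. Let $D$ be the area of this region.

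Give each loop a signed area $A$, with the sign of the spins just inside it. Let $[A]$ denote $A$ clipped to the interval $[-\tau,\tau]$, where $\tau=2\pi t$. At time $t$ the signed area is $A-[A]$. Initially $D=1$, so

$$D=1-\sum\nolimits^{+}[A]+\sum\nolimits^{-}[A]. \tag{19}$$

The sums run over the loops touching the cell in the two configurations. Away from the cell, both sets of loops consist of the same arcs, at most three in number.

For the upper bound, suppose that at most one arc reaches distance $r$. Every loop not containing that arc has $|A|\le\pi r^2$. Since $\sum^+A-\sum^-A=1$, the two loops containing it have signed areas differing by at most $Kr^2$. Thus $D\le Kr^2$.

If two arcs reach distance $r$, there are four alternating arms. In every case $D\le1+6\tau$. Summing over dyadic $r\le\ell$ gives

$$\langle D\rangle\le K\sum_r r^2\alpha_4(r)=\ell^{3/4+o(1)}.$$

The kernel of $P_\ell$ is at most $K/\ell^2$, which proves the upper bound.

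For the lower bound, impose three conditions:

- The six neighbors of the cell form exactly four runs of equal sign.
- Each run is joined, avoiding the cell, to a circuit of its own sign enclosing an area of at least τ.
- A circuit of one sign surrounds all of this within distance $K\ell$.

By the standard arm-separation and gluing estimates [25], this event has probability at least $c\,\alpha_4(\ell)$.

There are now two arcs. They form one loop in one configuration and two loops in the other. Each of these three loops encloses one of the runs together with its circuit, so $[A]=\pm\tau$. By Eq. (19), $D-1$ is an odd multiple of τ. Since $D\ge0$, it follows that $D>\tau$ once $\tau>1$.

The region lies within distance $K\ell$ of the origin, where the kernel is at least $c/\ell^2$. The left side of Eq. (18) is therefore at least $c\,\alpha_4(\ell)$, which completes the proof.

### Comparison with earlier values

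**Table I.** Values of λ. The nonconserved simulations use Glauber dynamics, while our nonconserved results concern the CIM.

| Dynamics | $T_s$ | $d$ | Simulation, as listed in [5] | Earlier theory | Present work |
|---|---|---|---|---|---|
| Conserved | $T_c$ | 2 | 0.13 ± 0.02 | ≥ 1/8 | ≥ 2/3 (A1, A2); ≥ 1 (A1, A3) |
| Conserved | $T_c$ | 3 | 0.64 ± 0.05 | ≥ 0.518 | ≥ 2/3 (A1, A2); ≥ 1 (A1, A3) |
| Nonconserved | $T_c$ | 2 | 0.14 ± 0.02 | 1/8, predicted | 1/8, proved |
| Nonconserved | $T_c$ | 3 | 0.57 ± 0.07 | 0.518, predicted | not treated |
| Nonconserved | ∞ | 2 | 1.32 ± 0.04 | 5/4, conjectured; 1.29 | 5/4, proved in the form (18) |

In $d=2$ the conserved estimate lies well below all three bounds in Eqs. (12) and (14). In $d=3$ it is compatible with $2/3$, but lies below $0.76$ and $1$. All three bounds exceed Δ in both dimensions.

These bounds do not contradict the finite-time data. The initial correlations drop out only as $\epsilon_\ell\sim\ell^{-\Delta}$ tends to zero, and $\ell^{-1/8}$ is still about 0.46 at $\ell=512$. A slow apparent decay at accessible sizes is therefore allowed.

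## IV. Conclusion

Under the standard description of coarsening, conserved and nonconserved systems do not share an aging exponent after a quench from $T_c$. For Kawasaki dynamics, Eq. (8) holds unconditionally and shows that the critical tail cannot be amplified. With the stated scaling properties, it raises the bound on λ from Δ to $2/3$ or $1$. For curvature-driven motion in $d=2$, the tail is amplified and λ is exactly $1/8$. The same dynamics gives $5/4$ for the smoothed correlation with an uncorrelated initial state.

Three questions remain open. First, the conserved exponent is bounded here but not determined, and the bounds rest on the scaling properties listed. We expect, but have not proved, that it equals the exponent for $T_s=\infty$. Second, the CIM is the accepted continuum description of Glauber coarsening, but its equivalence to the lattice dynamics for these initial states is unproved. Third, in $d=3$ the separation of the two classes uses the nonconserved value predicted in Ref. [4], for which a proof is still lacking.
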